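\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Pu}{\mathcal{P}}
\newcommand{\AHT}{A_{\mathrm{HT}}}
\newcommand{\AQT}{A_{\mathrm{QT}}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}

\title[The most frequent link pattern of FPLs]{On the most frequent link
pattern of FPL configurations, with and without rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Mathematics Subject Classification:} Primary 05A15;
Secondary 05A20, 82B20}

\begin{document}

\begin{abstract}
We prove that the most frequent link pattern of fully packed loop (FPL)
configurations is the one whose arches all join neighbouring points. We
prove the same for half-turn symmetric FPLs, and for quarter-turn and
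quasi-quarter-turn symmetric FPLs of even size, and we compute the
maximum in each case. This settles conjectures of Batchelor, de~Gier and
Nienhuis, and of Pearce, Rittenberg, de~Gier and Nienhuis, on the largest
entry of the ground state of the $O(1)$ loop model on a cylinder. The
proof compares consecutive sizes through their rarest link pattern.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the largest number of fully packed loop
configurations that can share a link pattern or, in other terms, the
largest entry of the ground state of the $O(1)$ loop model on a
cylinder. The computations that started the subject in 2001 and
2002~\cite{BGN01,PRGN02} suggested formulae for the sum of the entries
and for the largest entry, in each of three periodic settings. The sums
were established by Di~Francesco, Zinn-Justin and
Zuber~\cite{DZ05,DZZ06}. In one setting, the entry believed to be the
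largest was also evaluated~\cite{DZ08,FZ09}. We know of no proof, in any
of the three settings, that no other entry exceeds it, and of no
published evaluation in the other two. We prove all three conjectures and
determine the cases of equality.

Our proof shares two features with the work of Duchon~\cite{Duc07} on
quarter-turn symmetric FPLs. The first is to compare the
link patterns of two different families by looking at the rarest pattern,
for which everything is explicit. The second is to place, between two
consecutive symmetric sizes, a family with a defect at the centre, and to
pass from one kind of pattern to the other by changing a distinguished
letter. For Duchon, the rarest pattern gave one special case of a
conjectured identity. Once spectral parameters are introduced it
determines all the other patterns, so that an identity checked on it
holds in general. In this way we show that the weight of any pattern is
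at most a partial sum of weights in the preceding size.

Section~\ref{sec:background} contains the definitions, the conjectures,
and the known facts on spectral parameters that we use. The results are
stated in Section~\ref{sec:results} and proved in
Section~\ref{sec:proofs}. Section~\ref{sec:comments} lists some questions
that we leave open.

\section{FPL configurations and their link patterns}
\label{sec:background}

\subsection{Symmetry classes}

An FPL of size $N$ is a set of edges of the $N\times N$ square grid,
together with every second external edge, such that each vertex has
degree two. FPLs are in bijection with alternating-sign matrices, and
their number is~\cite{Zei96}
\[
  A(N)=\prod_{i=0}^{N-1}\frac{(3i+1)!}{(N+i)!}=1,2,7,42,429,\dots
\]
Those that are invariant under a half turn (HTFPLs) are counted by
\[
  \AHT(N)=1,2,3,10,25,140,588,\dots,
\]
for which product formulae are known~\cite{Kup02,RS06}. We also consider
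the FPLs of size $4n$ that are invariant under a quarter turn (QTFPLs),
and Duchon's qQTFPLs of size $4n+2$. The latter have the same invariance
except on the central square, of which they contain the two horizontal
edges.

\subsection{Link patterns and their weights}

The paths of an FPL of size $n$ pair up its $2n$ external edges without
crossing. This pairing is its \emph{link pattern}. We draw it as $n$
arches in a disc with boundary points $1,\dots,2n$, and encode it by a
Dyck word, with a letter $a$ at the first end of each arch and a letter
$b$ at the second. Let $\D_n$ be the set of these words. An arch joining
neighbouring points is called \emph{little}.

The quotient of a symmetric FPL by its rotation has a pattern drawn in a
punctured disc. Let $\Pu_L$ be the set of such patterns on $L$ points;
when $L$ is odd, one point is joined to the puncture. HTFPLs of size $L$
have their patterns in $\Pu_L$, QTFPLs of size $4n$ in $\Pu_{2n}$, and
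qQTFPLs of size $4n+2$ in $\Pu_{2n+1}$. We use the words
of~\cite{Duc07}. Each arch separates an interval of the boundary from the
puncture; the first point of this interval gets the letter $a$ and the
last gets $b$. The point joined to the puncture gets $c$. An arch is
\emph{direct} if its $a$ comes before its $b$ in the word, and
\emph{wrapping} otherwise. The patterns of $\Pu_{2n}$ with no wrapping
arch are the Dyck words. Every pattern of $\Pu_{2n}$ is a rotation of
some $\pi\in\D_n$, and every pattern of $\Pu_{2n+1}$ is a rotation of
some $\pi c$.

The Temperley--Lieb operator $e_i$ connects the two strands ending at $i$
and $i+1$ to each other, erases the closed loop if one is formed, and
adds a little arch $(i,i+1)$. Indices are taken cyclically. Applying a
uniformly random $e_i$ defines an irreducible Markov chain on $\D_n$, and
another on $\Pu_L$. Their stationary vectors are positive and invariant
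under rotation. We call them $\psi$ and $\xi$, and normalize them by
\[
  \psi(a^nb^n)=1,\qquad \xi(b^na^n)=\xi(b^nca^n)=1.
\]
These are the rarest patterns. By~\cite{DZ05,DZZ06},
\begin{equation}\label{eq:sums}
  \sum_{\pi\in\D_n}\psi(\pi)=A(n),\qquad
  \sum_{w\in\Pu_L}\xi(w)=\AHT(L).
\end{equation}

The numbers of FPLs, HTFPLs, QTFPLs and qQTFPLs with a given pattern are,
respectively,
\begin{equation}\label{eq:RS}
\begin{aligned}
  A(n;\pi)&=\psi(\pi), & \AHT(L;w)&=\xi(w),\\
  \AQT(4n;w)&=A(n)^2\,\xi(w), & \AQT(4n+2;w)&=A(n)A(n+1)\,\xi(w).
\end{aligned}
\end{equation}
These identities were conjectured in~\cite{RS04,dG05,Duc07}. Cantini and
Sportiello proved that the two sides are
proportional~\cite{CS11,CS14}. The last two constants are the numbers of
configurations with the rarest pattern, which Duchon obtained by counting
rhombus tilings~\cite{Duc07}.

The following conjectures are recalled together in the introduction
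of~\cite{DZZ06}.

\begin{conjecture}[Batchelor, de~Gier, Nienhuis~\cite{BGN01}]
\label{conj:BGN}
The largest value of $\psi$ on $\D_n$ is $A(n-1)$. The largest value of
$\xi$ on $\Pu_{2n+1}$ is $A(n)^2$.
\end{conjecture}

\begin{conjecture}[Pearce, Rittenberg, de~Gier, Nienhuis~\cite{PRGN02}]
\label{conj:PRGN}
The largest value of $\xi$ on $\Pu_{2n}$ is $\AHT(2n-1)$.
\end{conjecture}

Di~Francesco and Zinn-Justin~\cite{DZ08} proved that
$\psi((ab)^n)=A(n-1)$. Fonseca and Zinn-Justin~\cite{FZ09} extended this
to patterns surrounded by nested arches. They also proved (see
also~\cite{Rom14}) that
\begin{equation}\label{eq:wilson}
  \sum_{\pi\in\D_n:\ (i,i+1)\in\pi}\psi(\pi)
  =\frac32\cdot\frac{n^2+1}{4n^2-1}\,A(n).
\end{equation}
More recent work~\cite{Rom14,ABC26} concerns local events like this one,
rather than the comparison of whole patterns.

\subsection{Spectral parameters}

Let $q=e^{2\pi\mathrm{i}/3}$, and put
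\[
  [x,y]=\frac{qx-q^{-1}y}{q-q^{-1}},\qquad
  B(x_1,\dots,x_m)=\prod_{i<j}[x_i,x_j].
\]
Let $\tau_i$ exchange the variables $z_i$ and $z_{i+1}$. There are
vectors of polynomials $(\Psi_\pi(z_1,\dots,z_{2n}))_{\pi\in\D_n}$ and
$(\Xi_w(z_1,\dots,z_L))_{w\in\Pu_L}$ which equal $\psi$ and $\xi$ at
$\one=(1,\dots,1)$ and have the following
properties~\cite{DZ05,DZZ06,KP07}.

\begin{enumerate}
\item[(P1)] Both vectors satisfy the exchange relations
\begin{equation}\label{eq:exchange}
  [z_i,z_{i+1}]\,\tau_iV
  =[z_{i+1},z_i]\,V+\frac{z_{i+1}-z_i}{q-q^{-1}}\,e_iV.
\end{equation}
A component is unchanged if its pattern and its variables are rotated
together.
\item[(P2)] The rarest patterns have the components
\[
  \Psi_{a^nb^n}=B(z_1,\dots,z_n)\,B(z_{n+1},\dots,z_{2n}),\qquad
  \Xi_{w_0}=B(z_1,\dots,z_L),
\]
where $w_0$ is $b^na^n$ or $b^nca^n$.
\item[(P3)] At $z_{i+1}=q^2z_i$, each vector is a scalar multiple of the
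vector on two fewer points, taken in the remaining variables, with a
little arch inserted at $(i,i+1)$.
\item[(P4)] In each variable, $\Psi$ has degree at most $n-1$ and $\Xi$
has degree at most $L-1$. The sum $Z_n=\sum_\pi\Psi_\pi$ is symmetric.
\end{enumerate}

If $\pi$ has the little arch $(i,i+1)$, the component of
\eqref{eq:exchange} at $\pi$ can be rewritten as
\begin{equation}\label{eq:component}
  \sum_{\pi'\ne\pi:\ e_i\pi'=\pi}V_{\pi'}
  =(qz_i-q^{-1}z_{i+1})\,\frac{\tau_iV_\pi-V_\pi}{z_{i+1}-z_i}.
\end{equation}

We also need an integral formula for $\Psi$. Let
$U_m=(q^{m+1}-q^{-m-1})/(q-q^{-1})$, so that $U_{-1}=0$, $U_0=1$ and
$U_1=-1$. For a sequence of integers $\kk=(k_1,\dots,k_n)$ and
$\pi\in\D_n$, put
\[
  C(\kk,\pi)=\prod_{\text{arches }i<j\text{ of }\pi}
  U_{\#\{l\,:\,i\le k_l<j\}-(j-i+1)/2}.
\]
Two properties follow from this definition.

\begin{enumerate}
\item[(C1)] Let $(i,i+1)$ be an arch of $\pi$, and let $m$ entries of
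$\kk$ be equal to $i$. If $m=0$ then $C(\kk,\pi)=0$. Otherwise
$C(\kk,\pi)=U_{m-1}\,C(\hat\kk,\hat\pi)$. Here $\hat\pi$ is $\pi$ without
that arch, and $\hat\kk$ is obtained by deleting one entry $i$, replacing
the other entries $i$ by $i-1$, and lowering the larger entries by $2$.
\item[(C2)] If $\kk$ is weakly increasing and $C(\kk,\pi)\ne0$, then for
every $l$ the $l$-th letter $a$ of $\pi$ is in position at most $k_l$.
Indeed, each arch $(i,j)$ must have at least $(j-i+1)/2$ entries in
$[i,j)$, since an innermost arch with fewer would contribute $U_{-1}$.
\end{enumerate}

Call $\kk$ \emph{admissible} if $1=k_1\le k_2\le\dots\le k_n$ and
$k_j\le 2j-1$ for all $j$. For admissible $\kk$, one
has~\cite{DZ08}, \cite[Section~3]{FZ09}
\begin{equation}\label{eq:integral}
\begin{split}
  \sum_{\pi\in\D_n}C(\kk,\pi)\Psi_\pi
  ={}&\gamma_n\,B(z_1,\dots,z_{2n})\\
  &\times\oint\frac{\prod_{l<m}(t_m-t_l)[t_l,t_m]\ dt_1\cdots dt_n}
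  {\prod_{l}\bigl(\prod_{i\le k_l}(t_l-z_i)\prod_{i>k_l}[t_l,z_i]\bigr)}.
\end{split}
\end{equation}
The constant $\gamma_n$ depends only on $n$, and the contours surround
the points $z_i$ but not the points $q^{-2}z_i$. In these references $C$
is given by the recursion (C1).

\section{The most frequent link patterns}
\label{sec:results}

For $n=1$ all weights are equal to $1$. For larger $n$, we prove
Conjectures~\ref{conj:BGN} and~\ref{conj:PRGN} in the following form.

\begin{theorem}\label{th:main}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] For every $\pi\in\D_n$, $\psi(\pi)\le A(n-1)$. Equality holds
for the two rotations of $(ab)^n$, and every other pattern satisfies
$\psi(\pi)<\frac58A(n-1)$.
\item[(b)] For every $w\in\Pu_{2n}$, $\xi(w)\le\AHT(2n-1)$, with equality
exactly for $(ab)^n$ and $(ba)^n$.
\item[(c)] For every $w\in\Pu_{2n+1}$, $\xi(w)\le A(n)^2$, with equality
exactly for the rotations of $(ab)^nc$.
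\end{enumerate}
\end{theorem}

The proof does not use~\eqref{eq:RS}. Combining the two gives the
statement for FPLs.

\begin{corollary}\label{cor:FPL}
In each of the five classes below, the most frequent link patterns are
those with $n$ little arches, none of which separates its two ends'
common gap from the boundary by enclosing the puncture; that is, the
rotations of $(ab)^n$ or $(ab)^nc$. Each of them occurs the stated number
of times.
\[
\begin{array}{l|l}
\text{FPLs of size }n & A(n-1)\\
\text{HTFPLs of size }2n & \AHT(2n-1)\\
\text{HTFPLs of size }2n+1 & A(n)^2\\
\text{QTFPLs of size }4n & A(n)^2\,\AHT(2n-1)\\
\text{qQTFPLs of size }4n+2 & A(n)^3\,A(n+1)
\end{array}
\]
\end{corollary}

Each bound in Theorem~\ref{th:main} is a total weight taken from the
preceding size. This is clear from~\eqref{eq:sums} for (a) and (b). For
(c), we shall see that $A(n)^2$ is the total weight of the Dyck words in
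$\Pu_{2n}$. The following table shows the case $n=3$; the rows $V^1$ and
$V^3$ are defined in the next section, from the weights on $\D_2$ and
$\Pu_5$.
\[
\begin{array}{l|ccccc}
 \pi & aaabbb & aababb & aabbab & abaabb & ababab\\ \hline
 V^1 & 1&1&0&0&0\\
 V^2=\psi(\pi) & 1&2&1&1&2\\ \hline
 V^3 & 1&4&5&5&10\\
 V^4=\xi(\pi) & 1&5&9&9&25\\
 V^5=\xi(\pi c) & 1&6&14&14&49
\end{array}
\]
In each of the rows $V^2$, $V^4$ and $V^5$, the last entry is the sum of
the whole row above. The first and fourth entries, whose words agree in
odd positions, add up to the sum of the first, second and fourth entries
of the row above. We will show that such partial sums exist in all sizes.

\section{Reduction to the rarest link pattern}
\label{sec:proofs}

Fix $n\ge2$. A little arch $(i,i+1)$ of a Dyck word is \emph{covered} if
it lies under another arch; then $2\le i\le 2n-2$. A family
$(V_\pi)_{\pi\in\D_n}$ of polynomials in $z_2,\dots,z_{2n-1}$ is
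\emph{coherent} if~\eqref{eq:component} holds, with $\pi'$ ranging over
$\D_n$, for every $\pi$ and every covered little arch of $\pi$. The
family has \emph{seed} $F$ if
\[
  V_{a^nb^n}=B(z_2,\dots,z_n)\,B(z_{n+1},\dots,z_{2n-1})\,F,
\]
where $F$ is a polynomial that is symmetric in $z_2,\dots,z_n$ and in
$z_{n+1},\dots,z_{2n-1}$. Two such polynomials will matter:
\[
  G=\prod_{i=2}^{n}[1,z_i]\prod_{j=n+1}^{2n-1}[z_j,1],\qquad
  K=\prod_{i=2}^{n}\ \prod_{j=n+1}^{2n-1}[z_j,z_i].
\]

We need a way to turn a pattern $w\in\Pu_{2n-1}$ into a Dyck word. Call a
point \emph{free} if it is not the end of a direct arch. The free points
$s_1<\dots<s_{2r+1}$ carry the letters $b^rca^r$, and $s_k$ is joined to
$s_{2r+2-k}$ for $k\ne r+1$. No direct arch passes over a free point. Put
$s_{2r+2}=2n$. The \emph{closure} $\bar w\in\D_n$ consists of the direct
arches of $w$ and the arches $(s_1,s_2),\dots,(s_{2r+1},s_{2r+2})$.

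The proof of Theorem~\ref{th:main} rests on three statements. In the
first, $z$ stands for $z_2,\dots,z_{2n-1}$.

\begin{theorem}\label{th:families}
The following five families are coherent, with the seeds shown.
\[
\begin{array}{ll}
V^1_{\pi}=\Psi_{\pi'}(z)\text{ if }\pi=a\pi'b\text{ with }\pi'\in\D_{n-1},
  \text{ and }0\text{ otherwise}\quad & \text{seed }1\\[2pt]
V^2_\pi=\Psi_\pi(1,z,1) & \text{seed }G\\[2pt]
V^3_\pi=\sum_{w\in\Pu_{2n-1}:\ \bar w=\pi}\Xi_w(1,z) & \text{seed }KG\\[2pt]
V^4_\pi=\Xi_\pi(1,z,1) & \text{seed }KG^2\\[2pt]
V^5_\pi=\Xi_{\pi c}(1,z,1,1) & \text{seed }KG^3
\end{array}
\]
\end{theorem}

For $\sigma\in\D_n$, let $\mathcal{L}(\sigma)$ be the set of Dyck words
that agree with $\sigma$ in all odd positions.

\begin{theorem}\label{th:comparison}
For every $\sigma\in\D_n$ there is a set
$\mathcal{M}(\sigma)\subseteq\D_n$ such that, whenever $V$ and $W$ are
coherent families with seeds $F$ and $FG$,
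\[
  \sum_{\pi\in\mathcal{L}(\sigma)}W_\pi(\one)
  =\sum_{\pi\in\mathcal{M}(\sigma)}V_\pi(\one).
\]
Moreover:
\begin{enumerate}
\item[(i)] $\mathcal{M}((ab)^n)=\D_n$;
\item[(ii)] if $\sigma$ has a letter $b$ in position $2j-1$, and either
$j=n$ or $\sigma$ has a letter $a$ in position $2j+1$, then no word of
$\mathcal{M}(\sigma)$ has the arch $(2j-1,2j)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:square}
The Dyck words in $\Pu_{2n}$ have total weight
$\sum_{\pi\in\D_n}\xi(\pi)=A(n)^2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:families}, we may apply Theorem~\ref{th:comparison}
with $(V,W)$ equal to $(V^1,V^2)$, $(V^3,V^4)$ or $(V^4,V^5)$. The number
$W_\sigma(\one)$ is then $\psi(\sigma)$, $\xi(\sigma)$ or $\xi(\sigma c)$.
All the values at $\one$ are nonnegative, so
\begin{equation}\label{eq:chain}
  W_\sigma(\one)\le\sum_{\pi\in\mathcal{L}(\sigma)}W_\pi(\one)
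  =\sum_{\pi\in\mathcal{M}(\sigma)}V_\pi(\one)
  \le\sum_{\pi\in\D_n}V_\pi(\one).
\end{equation}
By~\eqref{eq:sums} and Theorem~\ref{th:square}, the last sum is $A(n-1)$,
$\AHT(2n-1)$ or $A(n)^2$. Rotation invariance now gives the three upper
bounds for all patterns.

Every arch joins an odd point to an even point, so $(ab)^n$ is the only
Dyck word with a letter $a$ in every odd position. Thus
$\mathcal{L}((ab)^n)$ has a single element. By (i), both inequalities
in~\eqref{eq:chain} are equalities for $\sigma=(ab)^n$.

If $\sigma\ne(ab)^n$, apply (ii) to the last odd position of $\sigma$
that holds a $b$. It shows that $(ab)^n\notin\mathcal{M}(\sigma)$. Both
$V^3$ and $V^4$ have a positive value at $(ab)^n$, which is the closure
of $(ab)^{n-1}c$. So~\eqref{eq:chain} is strict, and (b) and (c) are
proved.

To finish (a), let $\sigma$ not be a rotation of $(ab)^n$, so that
$n\ge3$. Going around the circle, we find a little arch $(i,i+1)$ such
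that $(i+2,i+3)$ is not an arch. Rotate $\sigma$ so that $i=2$. Position
$3$ then holds a $b$. The point $5$ is joined to an even point other than
$2$ and $4$, so position $5$ holds an $a$. By (ii), $\mathcal{M}(\sigma)$
contains no word $a\pi'b$ in which $\pi'$ has the arch $(2,3)$. With
$m=n-1$, \eqref{eq:wilson} and~\eqref{eq:chain} give
\[
  \psi(\sigma)\le\Bigl(1-\frac32\cdot\frac{m^2+1}{4m^2-1}\Bigr)A(m)
  =\frac52\cdot\frac{m^2-1}{4m^2-1}\,A(m)<\frac58A(m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:families}]
We begin with the seeds. For $V^1$ and $V^2$ they can be read from (P2).
The only pattern with closure $a^nb^n$ is $ca^{n-1}b^{n-1}$. This
pattern, like $a^nb^n$ and $a^nb^nc$, becomes the rarest punctured
pattern when it is read from the point $n+1$. By (P1) and (P2), the
components of $V^3$, $V^4$ and $V^5$ at $a^nb^n$ are therefore
\[
  B(z_{n+1},\dots,z_{2n-1},\underbrace{1,\dots,1}_{p},z_2,\dots,z_n),
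  \qquad p=1,2,3.
\]
Since $[1,1]=1$, the seed is $KG^p$.

We turn to coherence, which is immediate for $V^2$. For
$2\le i\le2n-2$, the operator $e_i$ preserves the set of words $a\pi'b$
with $\pi'\in\D_{n-1}$, and acts on them as $e_{i-1}$ acts on $\pi'$. So
relation~\eqref{eq:component} for $V^1$ is an exchange relation of $\Psi$
at these words, and is $0=0$ at the others.

Let $(i,i+1)$ be a covered little arch of $\pi$. The face just above it
is a disc, bounded by arches of $\pi$, which does not contain the
puncture. This holds whether we consider $\pi\in\D_n$, $\pi\in\Pu_{2n}$,
or $\pi c$. In all three cases, the other preimages under $e_i$ are
obtained in the same way:
\begin{equation}\label{eq:preimages}
\parbox{0.8\textwidth}{cut the little arch and one other arch of that
face, and reconnect the four ends inside the face.}
\end{equation}
Hence these preimages are the same Dyck words in the three cases,
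followed by $c$ in the last. This proves that $V^4$ and $V^5$ are
coherent.

For $V^3$, let $(i,i+1)$ again be a covered little arch of $\pi$. We
claim that, for every $w\in\Pu_{2n-1}$,
\begin{equation}\label{eq:closure}
  \overline{e_iw}=\pi\iff e_i\bar w=\pi.
\end{equation}
Given this, the sum of the components of~\eqref{eq:exchange} for $\Xi$
over all $w$ with $\bar w=\pi$ is the component of~\eqref{eq:exchange}
for $V^3$ at $\pi$, as required.

If neither $i$ nor $i+1$ is free, $e_i$ only changes direct arches. If
exactly one is free, $e_i$ moves that free point to the far end of a
direct arch and does not change its rank. In both cases
$\overline{e_iw}=e_i\bar w$.

Now let $i=s_k$ and $i+1=s_{k+1}$. In $e_iw$ these two points are no
longer free. If $k\in\{r,r+1\}$, the other free points remain free.
Otherwise the points $s_{k'}$ and $s_{k'+1}$, where $k'=2r+1-k$, become
joined by a direct arch as well. In that case $k'$ and $k$ have opposite
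parities, and $k'\ne k\pm1$.

Suppose that $k$ is even. The operator $e_i$ replaces the arches
$(s_{k-1},s_k)$ and $(s_{k+1},s_{k+2})$ of $\bar w$ by $(s_k,s_{k+1})$
and $(s_{k-1},s_{k+2})$. Removing $s_k$ and $s_{k+1}$ from the list of
free points has the same effect on the closure. The arch
$(s_{k'},s_{k'+1})$, when it is created, already belongs to $\bar w$,
because $k'$ is odd. So again $\overline{e_iw}=e_i\bar w$.

Suppose that $k$ is odd. Then $(i,i+1)$ is an uncovered arch of
$\bar w=e_i\bar w$. In $e_iw$, no direct arch passes over it, and an even
number of free points lie to its left. So it is also uncovered in
$\overline{e_iw}$, and both sides of~\eqref{eq:closure} are false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comparison}]
We first check that the rarest pattern determines a coherent family, by
the usual triangularity argument. A word $\pi\ne a^nb^n$ has a factor
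$ba$, say in positions $i,i+1$. Let $\pi^+$ be obtained by replacing this
factor by $ab$. Then $(i,i+1)$ is a covered little arch of $\pi^+$.
In~\eqref{eq:preimages}, reconnecting it with the arch that covers it
gives $\pi$, and any other choice gives a word whose Dyck path lies above
that of $\pi^+$. So~\eqref{eq:component} expresses $V_\pi$ linearly in
terms of components with higher paths. By induction there are linear
functionals $v_\pi$ such that $V_\pi(\one)=v_\pi(F)$ for every coherent
family $V$ with seed $F$. Put
\[
  I(\kk,F)=\sum_{\pi\in\D_n}C(\kk,\pi)\,v_\pi(F).
\]

Let $k_j=2j-1$ if $\sigma$ has a letter $a$ in position $2j-1$, and
$k_j=2j-2$ otherwise. As observed in~\cite{DZ08}, $C(\kk,\pi)$ is $1$ for
$\pi\in\mathcal{L}(\sigma)$ and $0$ for other $\pi$. To see this, take a
little arch $(i,i+1)$ of $\pi$, and let $2j-1$ be its odd end. Only $k_j$
can equal $i$, and it does so exactly when $\pi$ and $\sigma$ agree in
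position $2j-1$. Then use (C1) and induction. The left-hand side in the
theorem is therefore $I(\kk,FG)$.

Next we show that
\begin{equation}\label{eq:shift}
  I(\kk,FG)=\sum_{\kk'}I(\kk',F),
\end{equation}
where $k'_1=1$ and $k'_j\in\{k_j-1,k_j\}$ for $j\ge2$. All these
sequences $\kk'$ are admissible. Both sides are linear in $F$, so it is
enough to consider
\[
  F_{x,y}=\prod_{h=0}^{p}\Bigl(\prod_{i=2}^{n}[x_h,z_i]
  \prod_{j=n+1}^{2n-1}[z_j,y_h]\Bigr),
\]
with $p\ge0$ and all $x_h,y_h$ close to $1$. Indeed, the coefficients of
these products in $x$ and $y$ include, up to nonzero constants, all
monomials in the elementary symmetric functions of the two groups of
variables.

By~\eqref{eq:preimages} and (P2), the polynomials
\[
  \Psi_{a^p\pi b^p}(x_0,\dots,x_p,z_2,\dots,z_{2n-1},y_0,\dots,y_p)
  \big/\bigl(B(x)B(y)\bigr)
\]
form a coherent family with seed $F_{x,y}$. For any admissible
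$\mathbf{m}=(m_1,\dots,m_n)$, apply~\eqref{eq:integral} in size $n+p$ to
the sequence $(1,\dots,p,p+m_1,\dots,p+m_n)$. By (C2), only the words
$a^p\pi b^p$ contribute to the left-hand side, and their coefficients are
$C(\mathbf{m},\pi)$. On the right-hand side, the first $p+1$ integrals
are successive residues at $x_0,\dots,x_p$, the other poles being
cancelled by the factors $t_m-t_l$. Rename the remaining variables
$t_2,\dots,t_n$, set all the $z_i$ to $1$, and write
$u_j=(t_j-1)/(qt_j-q^{-1})$. As in~\cite[Section~4]{FZ09}, we obtain
\[
\begin{split}
  I(\mathbf{m},F_{x,y})={}&\kappa\prod_{h=0}^{p}[1,y_h]^{2n-2}
  \oint\ \prod_{2\le i<j\le n}(t_j-t_i)[t_i,t_j]\\
  &\times\prod_{j=2}^{n}
  \biggl(\frac{u_j^{\,1-m_j}\,dt_j}{[t_j,1]^{2n-2}}
  \prod_{h=0}^{p}\frac{[x_h,t_j]}{[t_j,y_h]}\biggr),
\end{split}
\]
where the contours are small circles around $1$, and $\kappa$ does not
depend on $\mathbf{m}$, $x$ or $y$. It does not depend on $p$ either: for
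$\mathbf{m}=(1,\dots,n)$ the left-hand side is $F_{x,y}(\one)$, and the
right-hand side is $\kappa F_{x,y}(\one)$ times a constant depending only
on $n$.

Multiplying $F_{x,y}$ by $G$ amounts to adding the parameters
$x_{p+1}=y_{p+1}=1$. This multiplies the integrand by
\[
  \prod_{j=2}^n\frac{[1,t_j]}{[t_j,1]}=\prod_{j=2}^n(1+u_j).
\]
Expanding the product proves~\eqref{eq:shift}.

It remains to show that $\sum_{\kk'}C(\kk',\pi)$ is always $0$ or $1$. We
prove a more general statement, which is better suited to induction. For
$1\le j\le n$, choose $\ell_j,r_j\in\{0,1\}$. Let $S_j$ consist of
$2j-2$, of $2j-3$ if $\ell_j=1$, and of $2j-1$ if $r_j=1$. Put
\[
  c_S(\pi)=\sum_{\mathbf{m}\in S_1\times\dots\times S_n}C(\mathbf{m},\pi).
\]
We claim that $c_S(\pi)\in\{0,1\}$, and that $c_S(\pi)=1$ if all the
$r_j$ are equal to $1$. This is true for the empty word. Otherwise we
remove a little arch $(i,i+1)$ from $\pi$ and use (C1).

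If $i=2j-2$, only $m_j$ can equal $i$. Then
$c_S(\pi)=c_{\hat S}(\hat\pi)$, where $\hat S$ is obtained by deleting
the pair $(\ell_j,r_j)$. If $i=2n-1$, we find in the same way that
$c_S(\pi)=r_n\,c_{\hat S}(\hat\pi)$, with the last pair deleted.

If $i=2j-1$ with $j<n$, both $m_j$ and $m_{j+1}$ can equal $i$. The rule
(C1) replaces them by a single entry, as follows.
\begin{itemize}
\item If only $m_j$ equals $i$, the new entry is $2j-2$ with weight
$r_j$, or $2j-1$ with weight $r_jr_{j+1}$.
\item If only $m_{j+1}$ equals $i$, the new entry is $2j-2$ with weight
$\ell_{j+1}$, or $2j-3$ with weight $\ell_j\ell_{j+1}$.
\item If both equal $i$, the new entry is $2j-2$ with weight
$U_1r_j\ell_{j+1}=-r_j\ell_{j+1}$.
\end{itemize}
When $r_j=\ell_{j+1}=0$, all these weights vanish and $c_S(\pi)=0$.
Otherwise the total weight of $2j-2$ is
$r_j+\ell_{j+1}-r_j\ell_{j+1}=1$. Then $c_S(\pi)=c_{\hat S}(\hat\pi)$,
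where the pairs of index $j$ and $j+1$ are merged into
$(\ell_j\ell_{j+1},\,r_jr_{j+1})$. The claim follows by induction.

Now take $S_j=\{k_j-1,k_j\}$ for all $j$. The value $0\in S_1$
contributes nothing, by (C2), so $c_S(\pi)=\sum_{\kk'}C(\kk',\pi)$. We
may therefore define $\mathcal{M}(\sigma)=\{\pi:c_S(\pi)=1\}$. For
$\sigma=(ab)^n$ all the $r_j$ equal $1$, which gives (i). In the
situation of (ii), none of the sets $S_1,\dots,S_n$ contains $2j-1$, and
(C1) gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:enumplaceholder}]
\end{proof}
\vspace{-2\baselineskip}

\end{document}
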